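\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Optimal conditions for backward uniqueness]{Optimal Decay Conditions for Backward Uniqueness of Parabolic Operators in a Half Space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $|\partial_tu+\nabla\cdot(A\nabla u)|\le N(|u|+|\nabla u|)$ and $|u|\le Ne^{N|x|^2}$ in $\R^n_+\times[0,T]$, with $u(x,0)=0$, where $A=(a^{ij})$ is Lipschitz and $\lambda I\le A\le\Lambda I$. Wu and Zhang proved that $u\equiv0$ if $|\nabla a^{ij}|\le E/|x|$ with $E$ small. We determine the threshold for $E$ up to an absolute factor: for all $n\ge2$ and $\Lambda>\lambda$ it is comparable to $\lambda/[n(1+\log(\Lambda/\lambda))]$. We also replace the smallness of $E$ by a one-sided condition, whose best constant we find exactly.
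\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, $\R^n_+=\{x_n>0\}$ and $P=\partial_t+\nabla\cdot(A\nabla)$, where the real symmetric matrix $A(x,t)=(a^{ij})$ satisfies
\begin{equation}\label{a1}
\lambda I\le A\le\Lambda I,\qquad |\nabla a^{ij}|+|\partial_ta^{ij}|\le M\qquad\text{in }\R^n_+\times[0,T].
\end{equation}
Here $\lambda>0$, and we put $\kappa=\Lambda/\lambda$. We consider continuous functions $u$ with $\partial_tu,\nabla u,\nabla^2u\in L^2_{loc}(\R^n_+\times[0,T))$ such that, for some $N$,
\begin{equation}\label{a2}
\left\{\begin{array}{ll}
|Pu|\le N(|u|+|\nabla u|)&\text{in }\R^n_+\times[0,T],\\
|u(x,t)|\le Ne^{N|x|^2}&\text{in }\R^n_+\times[0,T],\\
u(x,0)=0&\text{in }\R^n_+.
\end{array}\right.
\end{equation}
Nothing is prescribed on $\{x_n=0\}$. We say that backward uniqueness (BU) holds for $A$ if every such $u$ is zero.

Escauriaza, Seregin and \v{S}ver\'ak proved BU for $A=I$ \cite{ESS2} and used it in the regularity theory of the Navier--Stokes equations \cite{ESS3}. Their result was extended to wide cones by Li and \v{S}ver\'ak \cite{LS}, Wu and Wang \cite{WW} and R\"uland \cite{Ru}. An example of Escauriaza shows that it fails in cones of opening less than $\pi/2$, see \cite{LS}.

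For variable coefficients, Nguyen \cite{Ng} obtained BU when $\nabla A=O(|x|^{-1-\varepsilon})$, under a further decay condition on the variation of $A$ in time. Wu and Zhang \cite{WZ1} reached the scale invariant condition
\begin{equation}\label{a3}
|\nabla a^{ij}(x,t)|\le E/|x|,
\end{equation}
for $E<E_0=\lambda/[16n^2\kappa(\kappa+1)]$. From Escauriaza's example they also derived counterexamples with $n=2$, $\kappa>4$ and $E=\Lambda-\lambda$. They later treated the Landis--Oleinik conjecture in exterior domains, again for small $E$ \cite{WZ2}, and showed that BU in the whole space needs no smallness \cite{WZ3}.

Let $E_*(n,\Lambda,\lambda)$ be the supremum of the numbers $E$ for which \eqref{a1} and \eqref{a3} imply BU, whatever $M$ and $T$ are. To our knowledge the bounds of \cite{WZ1} are the best known for $E_*$. Our main result closes the gap between them up to an absolute factor. We write $\|\cdot\|$ for the operator norm of a matrix and set
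$$\|\nabla A\|=\sup_{|\nu|=1}\|\partial_\nu A\|\le n\max_{i,j}|\nabla a^{ij}|.$$

\begin{theorem}\label{thm1}
There are absolute constants $c_0,C_0>0$ such that the following hold for all $n\ge2$ and $\Lambda>\lambda>0$.

(i) BU holds if $A$ satisfies \eqref{a1} and, for all large $|x|$,
$$|x|\,\|\nabla A(x,t)\|\le\frac{c_0\lambda}{1+\log\kappa}.$$

(ii) There is a smooth $A=A(x)$ satisfying \eqref{a1}, and \eqref{a3} with $E=C_0\lambda/[n(1+\log\kappa)]$, for which \eqref{a2} has a bounded real solution $u\not\equiv0$.

Consequently
$$\frac{c_0\lambda}{n(1+\log\kappa)}\le E_*(n,\Lambda,\lambda)\le\frac{C_0\lambda}{n(1+\log\kappa)}.$$
\end{theorem}

By (ii), the dimension-free bound in (i) is also optimal up to an absolute factor. Moreover, smallness is needed even when $\kappa$ is arbitrarily close to $1$.

An exact constant can be found if only one side of certain derivatives of $A$ is restricted. For a symmetric matrix $B$ write $B(\xi,\zeta)=B\xi\cdot\zeta$. Put $|\xi|_A^2=A(\xi,\xi)$ and
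$$\cH\phi(\xi)=\nabla^2\phi(A\xi,A\xi)+(\partial_{A\xi}A)(\xi,\nabla\phi)-\tfrac12(\partial_{A\nabla\phi}A)(\xi,\xi).$$
This is the Hessian of $\phi$ in the metric $A^{-1}$, evaluated on $A\xi$, so it is invariant under linear changes of variables. With $a_-=\max(-a,0)$, let
$$\beta_1=\frac{x_n}{a^{nn}}\max_{|\xi|_A=1}\big(\cH x_n(\xi)\big)_-,\qquad
\beta_2=\frac{x_n}{(a^{nn})^2}\big(\cH x_n(e_n)\big)_-,$$
$$\beta(A)=\lim_{R\to\infty}\ \operatorname*{ess\,sup}_{x_n>R,\ 0<t<T}(\beta_1+\beta_2).$$

\begin{theorem}\label{thm2}
Consider matrices $A$ that satisfy \eqref{a1} and for which $x_n\|\nabla A\|$ is bounded.

(i) If $\beta(A)<1$, then BU holds.

(ii) If $n\ge3$, BU fails for some smooth $A(x)$ with $\beta(A)=1$. If $n=2$, it fails for some smooth $A(x)$ with $\beta(A)$ arbitrarily close to $1$.
\end{theorem}

The definition gives $\beta(A)\le2\sqrt\kappa\,\lambda^{-1}\sup x_n\|\nabla A\|$. Hence Theorem \ref{thm2} also contains the theorem of \cite{WZ1}, with $x_n$ in place of $|x|$. If $A=\operatorname{diag}(A',1)$, it applies as soon as $x_n\partial_nA'\le EA'$ with $E<2$, however large the bound on $x_n\|\nabla A\|$ is.

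The proofs rest on a local Carleman inequality and a converse to it. In variables $Y=(y,s)\in\R^{n+1}$, with $\nabla=\nabla_y$, let $P_h=h\partial_s+h^2\nabla\cdot(A\nabla)$. To a weight $\varphi(y,s)$ we attach
$$q=|\nabla\varphi|_A^2-\varphi_s,\qquad
\cB(\xi)=4\cH\varphi(\nabla\varphi)+4\cH\varphi(\xi)-4A(\nabla\varphi,\nabla\varphi_s)+\varphi_{ss}.$$
We call $\varphi$ \emph{$\delta$-pseudoconvex} for $A$ if, almost everywhere, $q\ge\delta$ and $\cB(\xi)\ge\delta$ for all $\xi$ with $|\xi|_A^2=q$. For $\varphi=\psi(y)/(1+\theta s)$ we have
\begin{equation}\label{ss}
\begin{split}
(1+\theta s)^2q&=|\nabla\psi|_A^2+\theta\psi,\\
(1+\theta s)^3\cB\Big(\frac{\xi}{1+\theta s}\Big)&=4\cH\psi(\nabla\psi)+4\cH\psi(\xi)+4\theta|\nabla\psi|_A^2+2\theta^2\psi.
\end{split}
\end{equation}

\begin{proposition}\label{PC}
For every $K\ge1$ there is $\varepsilon=\varepsilon(n,K)>0$ with the following property. Let $Q\subset\R^{n+1}$ be a ball with radius in $[1/K,1]$. Suppose that on $Q$
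$$K^{-1}I\le A\le KI,\quad\|\nabla A\|\le K,\quad\|\partial_sA\|\le\varepsilon,\quad\|\varphi\|_{C^3}\le K,$$
and that $\varphi$ is $K^{-1}$-pseudoconvex. Then for $0<h\le\varepsilon$ and $w\in C_0^\infty(\frac56Q)$,
\begin{equation}\label{C}
\varepsilon h\int e^{2\varphi/h}(w^2+|h\nabla w|^2)\,dY\le\int e^{2\varphi/h}|P_hw|^2\,dY.
\end{equation}
\end{proposition}

\begin{proposition}\label{PN}
There are an integer $m(n)$ and a function $R(n,K)$ with the following property. Let $d(x)=x_n$ or $d(x)=|x|$. Let $A(x)$ and $\phi(x)\ge d(x)^2$ be smooth on $\{d>0\}$. Suppose that for every $z$ with $z_n$ large there is $K\ge1$ such that $d(z)\ge R(n,K)$ and:

(a) for $|x-z|\le d(z)/2$ and $0\le j\le m(n)$,
$$A\ge K^{-1}I,\qquad|\nabla^jA|\le Kd(z)^{-j},\qquad|\nabla^j\phi|\le Kd(z)^{2-j};$$

(b) at $z$ there is $\xi$ with $|\xi|_A^2=|\nabla\phi|_A^2+\phi$ and
$$4\cH\phi(\nabla\phi)+4\cH\phi(\xi)+4|\nabla\phi|_A^2+2\phi\le-d^2/K.$$
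Then for some $R_1\ge1$, problem \eqref{a2} with $T=1$ and the matrix $A(x+R_1e_n)$ has a bounded real solution $u\not\equiv0$.
\end{proposition}

Proposition \ref{PC} is a form of the classical commutator estimate \cite{Ho}, whose use in cones is analysed in \cite{Ru}. The coefficients are mollified in its proof, as they are in \cite{Ng,WZ1}. The plan of first proving Gaussian decay and then using a weight built on $x_n^\alpha$ comes from \cite{ESS2}. The principle that a failure of pseudoconvexity produces non-uniqueness is due to Alinhac \cite{Al}. To obtain real solutions in Proposition \ref{PN} we take a generic sum of H\"ormander's localized approximate solutions (\cite[Ch.~VI]{Ho}, \cite{DSZ}), in the spirit of Donaldson's transversality argument \cite{Do}.

\begin{remark}
The logarithm arises as follows. In local coordinates in which $A$ is close to $I$, the gradient of $A$ can be large only near one hyperplane, and the bound on its integral across that hyperplane grows like $\log\kappa$. If the integral is small, it is absorbed by a weight that is convex across the hyperplane. If it is large, the hyperplane can act as a wall that cuts $\R^n_+$ into two right-angled wedges.
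\end{remark}

\begin{remark}
We do not find the exact value of $E_*$, and we do not decide the case $n=2$, $\beta(A)=1$ of Theorem \ref{thm2}.
\end{remark}

In Section 2 we deduce the theorems from the two propositions, which are proved in Section 3. Two auxiliary constructions are given in the Appendix.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

\subsection{Uniqueness}
We first turn \eqref{C} into a maximum principle.

\begin{lemma}\label{max}
Let $Q,A,\varphi,h$ be as in Proposition \ref{PC}, with $\varepsilon(n,K)$ decreased if necessary, and let $Y_0$ be the centre of $Q$. Suppose that $|P_hw|\le\varepsilon\sqrt h(|w|+|h\nabla w|)$ in $Q$, and that a function $\Psi$ satisfies
$$\Psi-\varphi\ge(\Psi-\varphi)(Y_0)+1/K\quad\text{on }Q\setminus\tfrac12Q.$$
Then $(e^{\Psi/h}|w|)(Y_0)\le\frac12\sup_Qe^{\Psi/h}|w|$.
\end{lemma}

\begin{proof}
In the variables $Y/h$ the operator $P_h$ becomes $\partial_s+\nabla\cdot(A\nabla)$. Interior estimates therefore give
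$$(w^2+|h\nabla w|^2)(Y)\le Ch^{-n-1}\int_{B(Y,h)}w^2,$$
and $\varphi/h$ has bounded oscillation on $B(Y,h)$. By density we may apply \eqref{C} to $\chi w$, where $\chi\in C_0^\infty(\frac56Q)$ equals $1$ on $\frac23Q$. After absorbing the lower order terms we get
$$(e^{2\varphi/h}w^2)(Y_0)\le Ch^{-n-2}\sup_{Q\setminus\frac12Q}e^{2\varphi/h}w^2.$$
Replacing $\varphi$ by $\Psi$ gains the factor $e^{-2/(Kh)}$, which proves the lemma for small $h$.
\end{proof}

The next lemma is the source of the logarithm. In it, derivatives are measured as multilinear forms in $Y$.

\begin{lemma}\label{wall}
For every $\delta\in(0,1)$ there is $\varepsilon_0>0$, depending only on $\delta$, with the following property. Let $\kappa\ge1$, and let $\ell(y)$ be affine with unit gradient $\mathbf v$. Suppose that on a ball $Q$ of radius at most $1/2$,
\begin{equation}\label{w1}
\|A-I\|\le\varepsilon_0,\qquad\|\nabla A\|\le m(\ell):=\frac{\varepsilon_0}{(1+\log\kappa)\sqrt{\ell^2+1/\kappa}}.
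\end{equation}
Let $\varphi_0$ be $\delta$-pseudoconvex for $I$ on $Q$, with first and second derivatives bounded by $1/\delta$, and let $|\partial_{\mathbf v}\varphi_0|\ge\delta$ where $|\ell|\le\delta$. Then there is a weight $\varphi$ that is $\frac\delta2$-pseudoconvex for $A$ and satisfies $|\varphi-\varphi_0|\le\delta/4$ and $\|\varphi-\varphi_0\|_{C^3}\le C(n,\delta,\kappa)$.
\end{lemma}

\begin{proof}
Let $\varphi=\varphi_0+k(\ell)$, where $k''=Lm$, $L\ge1$, and $k,k'$ vanish at the centre of $Q$. The integral of $m$ over an interval of length $1$ is at most $2\varepsilon_0$. Hence $|k|,|k'|\le2L\varepsilon_0$ on $Q$.

Assume that $L\varepsilon_0$ is small in terms of $\delta$, and let $C$ depend only on $\delta$. Then $q\ge\delta-CL\varepsilon_0$, and each $\xi$ with $|\xi|_A^2=q$ lies within $CL\varepsilon_0$ of the corresponding sphere for $(I,\varphi_0)$. For such $\xi$,
$$\cB(\xi)\ge\delta-CL\varepsilon_0+4Lm\,A(\nabla\varphi,\mathbf v)^2-Cm.$$
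Where $|\ell|\le\delta$ we have $|A(\nabla\varphi,\mathbf v)|\ge\delta/2$, so the last two terms have a nonnegative sum if $L=C/\delta^2$. Elsewhere $m\le\varepsilon_0/\delta$. It remains to take $\varepsilon_0$ small.
\end{proof}

We now prove Theorem \ref{thm1}(i) (Case I) and Theorem \ref{thm2}(i) (Case II) together. By rescaling time we may assume $\lambda=1$. In Case I let $\beta=0$, and in Case II fix $\beta\in(\beta(A),1)$. Put $\alpha=(3+\beta)/2$, so that $1+\beta<\alpha<2$. Fix $R_0\ge\sqrt\kappa$ such that on $\{x_n\ge R_0/2\}$ the gradient bound holds in Case I, and $\beta_1+\beta_2\le\beta$ in Case II. A constant is called \emph{universal} if it is absolute in Case I, and depends only on $\kappa$, $\beta$ and $\sup x_n\|\nabla A\|$ in Case II.

Extend $u$ by $0$ and $A$ by $A(x,0)$ to $t<0$. Let $T^*$ be the last time up to which $u$ vanishes identically, and suppose $T^*<T$. Below we choose $t_0<T_2<T_1<(T-T^*)/2$, depending only on $T-T^*$ and the constants in the hypotheses. We translate time so that $T^*=t_0/2$, and show that
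\begin{equation}\label{goal}
u=0\ \text{ in }U\times(0,t_0)\ \text{ for a nonempty open set }U\subset\R^n_+.
\end{equation}
This is a contradiction. Indeed, by Escauriaza and Fern\'andez \cite{EF}, if $A$ is Lipschitz and a solution of $|Pu|\le N(|u|+|\nabla u|)$ vanishes to infinite order at an interior point, then it vanishes on the connected time slice through that point.

\medskip
\emph{Step 1. Local coordinates.}
Let $z_n\ge R_0$, $0<t_*\le T_1$ and $0<\theta\le1$. Put $A_0=A(z,0)$ and $d=d(z)=z_n/\sqrt{a^{nn}(z,0)}$, so that $1\le d\le z_n$. For $|y|,|s|\le1/2$ set
$$x=z+dA_0^{1/2}y,\quad t=t_*(1+\theta s),\quad h=\theta t_*/d^2,\quad\tilde A=A_0^{-1/2}AA_0^{-1/2}.$$
Then $x_n=z_n(1+\mathbf e\cdot y)$ for a unit vector $\mathbf e$. Also $|x-z|\le\sqrt\kappa z_n/2$, so $|x|$ and $|z|$ differ by a factor of at most $1+\sqrt\kappa$. The operator $h^2d^2P$ is $P_h$ with the matrix $\tilde A$. If $T_1\le1$, then $h\le T_1$, $\|\partial_s\tilde A\|\le nMT_1$ and
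$$|P_hu|\le N\sqrt{T_1h}\,(|u|+|h\nabla_yu|).$$
In Case II we have $\|\nabla\tilde A\|\le2\sqrt\kappa\sup x_n\|\nabla A\|$.

In Case I let $E=c_0/(1+\log\kappa)$, and let $\mathbf v$ be a unit eigenvector for the largest eigenvalue $\Lambda_0$ of $A_0$. The function $\ell=\mathbf v\cdot x/(d\sqrt{\Lambda_0})$ is affine in $y$ with gradient $\mathbf v$. Since $|x|\ge d\max(\sqrt{\Lambda_0}|\ell|,\frac12)$,
$$\|\nabla\tilde A\|\le\frac{d\sqrt{\Lambda_0}E}{|x|}\le\frac{3E}{\sqrt{\ell^2+1/\kappa}}.$$
Joining $z$ to $x$ by a radial segment and a circular arc, we also get
$$\|\tilde A-I\|\le E\big(\pi+\log(1+\sqrt\kappa)\big)+2nMT_1.$$
So \eqref{w1} holds for $\tilde A$ if $c_0\le\varepsilon_0/10$ and $T_1$ is small.

Let $\bar A=I$ in Case I and $\bar A=\tilde A$ in Case II. Let $Q\subset\{|y|,|s|\le\frac12\}$ be a ball with centre $Y_0$ and radius $r\ge\delta$. We call $\varphi_0$ a \emph{test function} for $\Psi$ at $Y_0$ if:
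\begin{itemize}
\item[(T1)] $\varphi_0$ is $\delta$-pseudoconvex for $\bar A$ on $Q$, and its derivatives of order at most three are bounded by $1/\delta$;
\item[(T2)] $\Psi-\varphi_0\ge(\Psi-\varphi_0)(Y_0)+\delta$ on $Q\setminus\frac12Q$;
\item[(T3)] in Case I, $|\partial_{\mathbf v}\varphi_0|\ge\delta$ where $|\ell|\le\delta$.
\end{itemize}
Steps 2 and 3 produce test functions with a universal $\delta$, independent of $c_0$ and $T_1$. We take $c_0=\varepsilon_0(\delta)/10$, which is absolute, and then $T_1$ small. Lemma \ref{max}, preceded in Case I by Lemma \ref{wall}, gives the following principle.
\begin{itemize}
\item[($*$)] If $\Psi$ has a test function at $Y_0$, then $e^{\Psi/h}|u|$ does not attain a positive maximum over $Q$ at $Y_0$.
\end{itemize}

\emph{Step 2. Gaussian decay with a universal rate.}
Fix $z$ and take $\theta=1$. Choose $y_*$ with $|y_*|=1/8$ and, in Case I, $|\ell(y_*)|\ge1/8$. Let
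$$\psi=b_0\big(\tfrac1{16}-|y-y_*|^2\big),$$
where $b_0\in(0,\frac18]$ is universal and so small that $|\cH\psi(\xi)|\le\frac14|\xi|_{\bar A}^2$ for the matrix $\bar A$. If $|\xi|_{\bar A}^2=|\nabla\psi|_{\bar A}^2+\psi$, the second expression in \eqref{ss} is at least $2|\nabla\psi|_{\bar A}^2+\psi$. Thus $\Psi=\psi/(1+s)$ is pseudoconvex with a universal constant, in a universal neighbourhood of any $Y_0=(y_0,0)$ with $\psi(y_0)\ge0$. In Case I, $|\partial_{\mathbf v}\psi|\ge b_0/8$ where $|\ell|\le1/16$. Hence $\Psi-\delta_1|Y-Y_0|^2$ is a test function for $\Psi$ at $Y_0$, for small universal $r$ and $\delta_1$.

Note that $\Psi/h=d^2\psi/t$. The function $e^{d^2\psi/t}|u|$ vanishes for $t\le t_0/2$, so it attains its maximum on $\{|y|\le\frac12,\ 0<t\le2T_1\}$. By ($*$), a positive maximum lies where $\psi<0$ or $t>T_1$. Evaluating at $y=0$, we obtain
$$|u(z,t)|\le N\exp\Big(-\frac{3b_0d^2}{64t}+\frac{d^2}{T_1}+N(1+\sqrt\kappa)^2|z|^2\Big).$$
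Put $b=b_0/32$. It follows that for every $\eta>0$ there is $T_2<T_1$, independent of $t_0$, such that
\begin{equation}\label{gauss}
|u(z,t)|\le e^{-bd(z)^2/t}\quad\text{in }\Omega=\{z_n\ge R_0,\ z_n\ge\eta^2|z|,\ 0<t\le T_2\}.
\end{equation}

\emph{Step 3. Vanishing.}
Let $\eta\le1/(2+2\sqrt\kappa)$ be small, and let $t_0=\frac12T_2e^{-\kappa/(b\eta)}$. For $\gamma>0$ put
$$\Phi=\frac\gamma t(x_n^\alpha-F),\qquad
F=(2R_0)^\alpha+(\eta|x|)^\alpha+\Big(\eta\gamma\log_+\frac t{t_0}\Big)^{\frac\alpha{2-\alpha}}.$$
We claim that $e^\Phi|u|\le1$ in $\Omega$. Since $F$ does not depend on $\gamma$ for $t\le t_0$, \eqref{goal} then follows by letting $\gamma\to\infty$.

Suppose $e^\Phi|u|>1$ at $(z,t_*)\in\Omega$. By \eqref{gauss},
$$F(z,t_*)<z_n^\alpha,\qquad\theta:=\frac{bd^2}{\gamma z_n^\alpha}<1.$$
These inequalities give
$$z_n>2R_0,\qquad z_n>\eta|z|,\qquad\eta\gamma\log_+(t_*/t_0)<z_n^{2-\alpha}<\kappa\gamma/b.$$
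So such points form a bounded set, on which $t_0/2<t_*<T_2/2$. We may therefore take $(z,t_*)$ to be a maximum point of $e^\Phi|u|$ in $\Omega$. The coordinate patch of Step 1 for $(z,t_*,\theta)$ lies in $\Omega$, and there
$$\Psi:=h\Phi=b\,\frac{(1+\mathbf e\cdot y)^\alpha-g(Y)}{1+\theta s},\qquad g=F/z_n^\alpha,\quad g_0:=g(0)\in(0,1).$$
On the patch, $\eta|x|/z_n$ differs from its value at $Y=0$ by at most $\eta\sqrt\kappa$. Since $\gamma\theta\le z_n^{2-\alpha}$, the quantity $\eta\gamma z_n^{\alpha-2}\log_+(t/t_0)$ differs from its value at $Y=0$ by at most $\eta$. Hence $|g-g_0|\le C(\kappa,\alpha)\eta$.

On the ball $Q$ of radius $r$ about $0$, consider
$$\varphi_0=b\,\frac{\rho^\alpha-g_0}{1+\theta s},\qquad
\rho=1+\mathbf e\cdot y-\delta_1\Big(|Y|^2\pm\frac r8\,\mathbf v\cdot y\Big),$$
with $\mathbf v=0$ in Case II.

To check (T1), first let $\delta_1=0$, so that $\rho=x_n/z_n$. Put $\psi=b(\rho^\alpha-g_0)$ and $k=b\alpha\rho^{\alpha-2}|\nabla\rho|_{\bar A}^2$. For the matrix $\bar A$, with $\beta_1=\beta_2=0$ in Case I, the chain rule gives
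$$\cH\psi(\xi)\ge-k\beta_1|\xi|_{\bar A}^2,\qquad\cH\psi(\nabla\psi)\ge k(\alpha-1-\beta_2)|\nabla\psi|_{\bar A}^2.$$
For $|\xi|_{\bar A}^2=|\nabla\psi|_{\bar A}^2+\theta\psi$, the second expression in \eqref{ss} is thus at least
$$4k(\alpha-1-\beta)|\nabla\psi|_{\bar A}^2+4\theta\big(|\nabla\psi|_{\bar A}^2-\beta_1k\psi\big)+2\theta^2\psi.$$
The first term has a positive universal lower bound. The second is nonnegative because $k\psi\le|\nabla\psi|_{\bar A}^2/\alpha$. Finally $\psi\ge-2br$ on $Q$. So (T1) holds for a small universal $r$, and it persists for a small universal $\delta_1>0$.

On $Q\setminus\frac12Q$ we have $\rho\le1+\mathbf e\cdot y-\delta_1r^2/8$, while $\Psi(0)=\varphi_0(0)$. This gives (T2) with a universal $\delta$, once $\eta$ is small in terms of $\kappa$ and the universal constants.

In Case I, $\partial_{\mathbf v}\rho=c_*-2\delta_1\ell\mp\delta_1r/8$ with a constant $c_*$. For one of the two signs, $|\partial_{\mathbf v}\rho|\ge\delta_1r/16$ where $|\ell|\le r/32$. This gives (T3).

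Thus $\varphi_0$ is a test function for $\Psi$ at $0$, contrary to ($*$). This proves the claim, and with it part (i) of both theorems. \qed

\subsection{Proof of Theorem \ref{thm1}(ii)}
The following lemma reduces the construction to a pointwise condition. It is deduced from Proposition \ref{PN} in Appendix A.

\begin{lemma}\label{osc}
Let $A_0$ be a constant positive symmetric matrix and $E>0$. Let $\phi_0$ be smooth, positive and homogeneous of degree two in a conic neighbourhood of $\{x\ne0,\ x_n\ge0\}$. At a point of this set write $\omega=\nabla\phi_0(x)$ and
\begin{align*}
\cQ(\xi)&=\nabla^2\phi_0(A_0\omega,A_0\omega)+\nabla^2\phi_0(A_0\xi,A_0\xi),\\
\cL(\xi)&=|x|^{-1}\Big[A_0(\nu,\xi)B(\omega,\xi)+\tfrac12A_0(\nu,\omega)\big(B(\omega,\omega)-B(\xi,\xi)\big)\Big].
\end{align*}
Suppose that at each such point one can choose a unit vector $\nu$ and a symmetric $B$ with $|B_{ij}|\le E$ so that each of $\cQ+\cL$ and $\cQ-\cL$ takes a negative value on $\{|\xi|_{A_0}=|\omega|_{A_0}\}$. Then there is a smooth $A(x)$, uniformly as close to $A_0$ as we wish, with $|\nabla a^{ij}|\le2E\min(1,1/|x|)$, for which \eqref{a2} has a bounded real solution $u\not\equiv0$.
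\end{lemma}

It suffices to check the hypothesis at one point of each ray. The hypothesis is preserved when $A_0$ and $E$ are multiplied by the same positive number. In this subsection $c$ and $C$ are positive absolute constants.

If $n\ge6$, let $v_0,\dots,v_3$ be the normalized indicator vectors of four disjoint subsets of $\{2,\dots,n-1\}$ of size $\lfloor(n-2)/4\rfloor\ge n/9$. In this case we use only matrices $B$ with range in their span. If $n\le5$, put $v_0=0$ and allow any $B$. In both cases
\begin{equation}\label{spread}
|B_{ij}|\le9\|B\|/n.
\end{equation}
For $n\ge6$ our matrices $A_0$ are the identity on $\operatorname{span}(v_1,v_2,v_3)$. Let $v_\pm$ be orthonormal vectors in this span that are orthogonal to $\omega$. Then for $a>0$ the choice
\begin{equation}\label{choice}
B=a(v_+\otimes v_+-v_-\otimes v_-),\quad\nu=\frac{A_0\omega}{|A_0\omega|},\quad\xi=|\omega|_{A_0}v_\pm
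\end{equation}
gives $\cL=\mp a|A_0\omega|\,|\omega|_{A_0}^2/(2|x|)$.

\medskip
\emph{Bounded $\kappa$.}
Take $A_0=I$, $\phi_0=|x|^2/2$ and $|x|=1$, so that $\cQ=2$. For $n\ge6$ use \eqref{choice} with $a=5$. For $n\le5$ take $B=5x\otimes x$, $\nu\perp x$ and $\xi=(x\pm\nu)/\sqrt2$. In both cases $\cL$ takes the values $\pm5/2$. Now multiply $A_0$ by a number strictly between $\lambda$ and $\min(\Lambda,2\lambda)$. This gives a counterexample with $E\le C\lambda/n$ for every $\kappa>1$. It remains to treat $\kappa$ larger than an absolute constant.

\medskip
\emph{Large $\kappa$: the matrix and the weight.}
Define $R$ by $R^{20}=\kappa/7$, and let
$$D=I+(R^{10}-1)e_1\otimes e_1+(R-1)v_0\otimes v_0,$$
$$G=I+\tfrac12(v_0\otimes e_n+e_n\otimes v_0),\qquad A_0=DGD.$$
The spectrum of $4\lambda A_0$ lies in $[2\lambda,6\Lambda/7]$. By \eqref{spread}, it is enough to verify the hypothesis of Lemma \ref{osc} with $\|B\|\le a:=C_1/\log R$ for an absolute constant $C_1$.

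We use the variables $z=D^{-1}x$ and write $\hat\xi=D\xi$. Then $\hat\omega=\nabla_z\phi_0$, $|\xi|_{A_0}=|\hat\xi|_G$, $A_0\xi=DG\hat\xi$, and
$$\cQ=\nabla_z^2\phi_0(G\hat\omega,G\hat\omega)+\nabla_z^2\phi_0(G\hat\xi,G\hat\xi).$$
In Appendix B we construct a function $\Theta(y_1,y_2)$, smooth off the origin and homogeneous of degree two, such that for $y_1,y_2>0$
\begin{equation}\label{quad}
\begin{gathered}
\Theta>0,\qquad\partial_1\Theta\ge y_2,\qquad\partial_2\Theta\ge y_1,\\
\min_{|\zeta|=|\nabla\Theta|}\big[\nabla^2\Theta(\nabla\Theta,\nabla\Theta)+\nabla^2\Theta(\zeta,\zeta)\big]\le-c|\nabla\Theta|^2.
\end{gathered}
\end{equation}
Fix an even $\chi\in C_0^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. Let $k$ be the even convex function with
$$k''(\sigma)=\frac{c_R\,\chi(R^8\sigma)}{\sqrt{\sigma^2+R^{-18}}},\qquad k(\sigma)=|\sigma|\ \text{ for }|\sigma|\ge R^{-8}.$$
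Here $c_R$ is determined by $\int_0^\infty k''=1$, so it is comparable to $1/\log R$. Note that $0\le k-\sigma k'\le R^{-8}$. For a small absolute $\eta>0$ define
$$\phi_0=\Theta\big(|z|k(z_1/|z|)+\eta|z|,\ z_n+\eta|z|\big).$$
We work at points with $|z|=1$ and $z_n\ge0$, and write $\sigma=z_1$.

\medskip
\emph{The region $|\sigma|\ge R^{-8}$.}
Let $\Pi$ be the linear map $z\mapsto(\pm z_1,z_n)$, with the sign of $\sigma$. Then $\Pi G\Pi^T=I$, and
$$\hat\omega=\Pi^T\nabla\Theta+O(\eta|\nabla\Theta|),\qquad\nabla_z^2\phi_0=\Pi^T\nabla^2\Theta\,\Pi+O(\eta).$$
Take $\hat\xi$ to be the appropriate multiple of $\Pi^T\zeta$, with $\zeta$ a minimizer in \eqref{quad}. Then $\cQ\le(-c+C\eta)|\nabla\Theta|^2$. We fix $\eta$ so that this is negative, and take $B=0$.

\medskip
\emph{The layer $|\sigma|<R^{-8}$.}
Differentiation gives
$$\hat\omega=g_1k'e_1+g_2e_n+g_3z,\qquad\nabla_z^2\phi_0=g_1k''(e_1-\sigma z)^{\otimes2}+O(1).$$
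Here $g_1=\partial_1\Theta$, $g_2=\partial_2\Theta$ and $g_3=(\eta+k-\sigma k')g_1+\eta g_2$ all lie in $[c,C]$. In particular $\hat\omega_n\ge c$. Put $p=\hat\omega_1=g_1k'+g_3\sigma$. Since $k'$ has the sign of $\sigma$, we have $c|k'|\le|p|\le C$.

As $|x|\le R^{10}|\sigma|+R$, the number $\mu=R^{10}/(|x|\log R)$ satisfies
$$\mu\ge R^8/(2\log R),\qquad k''\le C\mu.$$
Using $Ge_1=e_1$ and $k''\sigma^2\le C$, we find
\begin{equation}\label{Qb}
\cQ\le C+C\mu(p^2+\hat\xi_1^2).
\end{equation}
We show that $\cL$ takes values of both signs whose modulus exceeds this bound, if first $C_1$ and then $R$ are large. There are three cases.

(1) \emph{$n\le5$.} Take $\nu=e_1$ and $B=a(I-e_1\otimes e_1)$. Let a prime denote the last $n-1$ components. Choose $\hat\xi_1=\pm\max(|p|,R^{-2})$, and let $\hat\xi'$ be a positive multiple of $\hat\omega'$. Then
$$\cL=C_1\mu\big[\hat\xi_1|\hat\omega'||\hat\xi'|+\tfrac12p(\hat\xi_1^2-p^2)\big].$$
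This has the sign of $\hat\xi_1$, and $|\cL|\ge cC_1\mu|\hat\xi_1|$. By \eqref{Qb}, $\cQ\le C\mu|\hat\xi_1|$.

(2) \emph{$n\ge6$, and $|p|\ge R^{-7}$ or $|x|\le R^{1/2}$.} Use \eqref{choice}, for which $\hat\xi_1=0$. Since $|A_0\omega|\ge R^{10}|p|$, we have $|\cL|\ge cC_1\mu|p|$. If $|x|\le R^{1/2}$, then $|z\cdot v_0|\le R^{-1/2}$, and so
$$A_0\omega\cdot v_0=R\big(g_3\,z\cdot v_0+\tfrac12\hat\omega_n\big)\ge cR.$$
Under either assumption we get $|\cL|\ge cC_1(\mu|p|+R^{1/2}/\log R)$, which exceeds \eqref{Qb}.

(3) \emph{$n\ge6$, $|p|<R^{-7}$ and $|x|>R^{1/2}$.} Since $k'(R^{-10})\ge c/(R\log R)$ and $|p|\ge c|k'|$, we have $|\sigma|<R^{-10}$. Hence $|x|^2\le2+R^2(z\cdot v_0)^2$, and
$$|\omega\cdot v_0|=g_3|z\cdot v_0|/R\ge cR^{-3/2}.$$
Take $\nu=e_1$, $B=a(v_0\otimes v_++v_+\otimes v_0)$ and $\hat\xi=\pm R^{-2}e_1+\rho v_+$, where $\rho\ge c$ is fixed by $|\hat\xi|_G=|\hat\omega|_G$. Then $B(\omega,\omega)=B(\xi,\xi)=0$, so
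$$\cL=\pm C_1\mu R^{-2}\rho\,(\omega\cdot v_0),\qquad|\cL|\ge cC_1\mu R^{-7/2}.$$
By \eqref{Qb}, $\cQ\le C\mu R^{-4}$.

Lemma \ref{osc} now applies, and Theorem \ref{thm1} is proved. \qed

\subsection{Proof of Theorem \ref{thm2}(ii)}
We use Proposition \ref{PN} with $d=x_n$. Let $f$ and $k$ be functions of $\log x_n$. Put
\begin{align*}
A&=\operatorname{diag}(e^{2f},1),&g&=\max(f',0)&&\text{if }n=2,\\
A&=\operatorname{diag}(e^{2f},e^{-2f},1,\dots,1),&g&=|f'|&&\text{if }n\ge3.
\end{align*}
Then $\beta(A)=\limsup g$. Define $\phi(x_n)$ by $\phi'=x_ne^k$ and $\phi(0)=0$.

We build $f$ and $k$ from blocks on $[0,1]$, indexed by integers $l\ge100$ and $l'\in\{l,l+1\}$. Choose $f\in C_0^\infty(0,1)$ with $g\le1+10/l$, and with equality outside a set of measure $1/l$. Then $|f|\le2$, and
$$\int_0^1\Big(g-1-\frac4l\Big)\ge\frac5l-\frac{10}{l^2}>\log\frac{l'}l.$$
So there is a smooth $k$ with $k'\le g-1-4/l$, $k'=-2$ near the endpoints, $k(0)=\log l$ and $k(1)=\log l'$. Since $k'\le6/l$, we have $e^k\ge l/2$. Blocks with matching indices join smoothly. For any such concatenation on $\R$ we get $\phi\ge x_n^2$ and
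$$\phi''=(1+k')e^k\le ge^k-2.$$

We check (b). If $ge^k<1$, take $\xi$ parallel to $e_n$. The left side of (b) is then
$$(2\phi'^2+\phi)(4\phi''+2)\le-2\phi.$$
If $ge^k\ge1$, take $\xi$ parallel to $e_1$ when $f'>0$ and to $e_2$ when $f'<0$. The left side is then
$$4\phi'^2(\phi''-ge^k+1)+(2-4ge^k)\phi\le-2\phi.$$
Condition (a) holds at $z$ with a constant $K$ that depends only on $n$ and the largest index used in $\{x_n\le2z_n\}$.

For $n=2$ we repeat a single block $(l,l)$, which gives $\beta(A)=1+10/l$. For $n\ge3$ we use the block $(100,100)$ on $\{x_n\le1\}$, and then let $l$ increase to infinity so slowly that $z_n\ge R(n,K)$ for all large $z_n$. This gives $\beta(A)=1$. In both cases $f$ and $f'$ are bounded, so $A$ is uniformly elliptic and $x_n\|\nabla A\|$ is bounded. Translation by $R_1e_n$ gives \eqref{a1} and does not change $\beta(A)$. \qed

\section{Proof of the Carleman Inequality and of its Converse}

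\subsection{Proof of Proposition \ref{PC}}
Here $C=C(n,K)$, and norms of functions are $L^2$ norms. Let $A_h$ be the mollification of $A$ in $y$ at scale $h^{3/4}$. On $\frac56Q$ it satisfies the same bounds as $A$, and
$$\|A_h-A\|\le Ch^{3/4},\qquad|\nabla^2A_h|\le Ch^{-3/4}.$$
The expression $\cB(\xi)$ is affine in $\nabla A$. Its other ingredients, and the ellipsoid $\{|\xi|_A^2=q\}$, vary by $O(h^{3/4})$ over the support of the mollifier. Hence $\varphi$ is $\frac1{2K}$-pseudoconvex for $A_h$ when $h$ is small. Until the last paragraph of the proof we write $A$ for $A_h$.

Let $v=e^{\varphi/h}w$ and $X=A\nabla\varphi$. Then $e^{\varphi/h}P_hw=\cS v+\mathcal Av$, where
$$\cS=h^2\nabla\cdot(A\nabla)+q,\qquad\mathcal A=h(\partial_s-2X\cdot\nabla-\operatorname{div}X).$$
Put $\mathcal N=\|v\|^2+\|\cS v\|^2$. The elliptic $H^2$ estimate for Lipschitz coefficients gives
\begin{equation}\label{ell}
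\|h\nabla v\|^2+\|h^2\nabla^2v\|^2\le C\mathcal N.
\end{equation}
Integration by parts yields
\begin{align*}
2\int qv\,\mathcal Av&=h\int(2X\cdot\nabla q-q_s)v^2=h\int\big[\cB(0)-A_s(\nabla\varphi,\nabla\varphi)\big]v^2,\\
2\int\nabla\cdot(A\nabla v)\,\mathcal Av&=h\int\big[4\cH\varphi(\nabla v)+A_s(\nabla v,\nabla v)+2vA(\nabla v,\nabla\operatorname{div}X)\big].
\end{align*}
Let $\mu=\min_{|\xi|_A=1}\cH\varphi(\xi)$. Then $|\mu|\le C$, $|\nabla\mu|\le Ch^{-3/4}$ and $\cB(0)+4\mu q\ge\frac1{2K}$. Moreover
$$\int\cH\varphi(h\nabla v)\ge\int\mu|h\nabla v|_A^2=\int\big[\mu qv^2-\mu v\cS v-h^2vA(\nabla v,\nabla\mu)\big].$$
Combining these relations, we obtain for small $\varepsilon$
\begin{align*}
\|\cS v+\mathcal Av\|^2&\ge\|\cS v\|^2+\frac h{2K}\|v\|^2-Ch\|v\|\|\cS v\|-Ch(\varepsilon+h^{1/4})\mathcal N\\
&\ge\frac h{4K}\mathcal N.
\end{align*}

By \eqref{ell}, returning from $A_h$ to the original matrix changes $e^{\varphi/h}P_hw$ by a function whose squared norm is at most $Ch^{3/2}\mathcal N$. This error is absorbed for small $h$, and \eqref{C} follows from \eqref{ell}. \qed

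\subsection{Proof of Proposition \ref{PN}}
Let $\Phi=\phi/t$, $\tau=d^2/t$ and $\Omega=\{x_n\ge R_1,\ 0<t\le1\}$, where $R_1$ is a large integer. In $\Omega$ we have $d\le\tau$, $1/t\le\tau$ and $\Phi\ge\tau$.

An integer $J=J(n)\ge2$ will be chosen at the end, and it determines $m(n)$. We take $R(n,K)$ so large that the constants depending on $n,K,J$ that occur below are at most $\tau$. The exponents $C,p,p_1,p_2$ in powers of $\tau$ depend only on $n$, and not on $J$.

\medskip
\emph{Step 1. Wave packets.}
For each $Z=(z,t_*)\in\Omega$ we construct real smooth functions $U_0,\dots,U_n$ supported in
$$\mathcal O(Z)=\{|x-z|<d(z)/4,\ |t-t_*|<t_*/4\}.$$
The vectors $e^\Phi(U_i,\nabla U_i)$ at $Z$ will form the standard basis of $\R^{n+1}$, and we shall have
\begin{equation}\label{packet}
|\nabla_{x,t}^jU_i|\le\tau^Ce^{-\Phi}\quad(j\le2),\qquad|PU_i|\le\tau^{C-J}e^{-\Phi}.
\end{equation}

Set $x=z+d(z)y$, $t=t_*(1+s)$, $h=1/\tau(Z)$ and $\varphi=h\Phi$. Then $P_h=h^2d(z)^2P$. By (b) and \eqref{ss}, at $Y=0$ there is $\xi$ with $|\xi|_A^2=q\ge1$ and $\cB(\xi)\le-1/K$. At $Y=0$ define, using bilinear extensions to complex vectors,
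$$\zeta=\nabla\varphi+i\xi,\qquad V=(-2A\zeta,1),\qquad F=\big((\partial_jA(\zeta,\zeta))_{j\le n},\,0\big).$$
Let $H_0$ be the Hessian of $\varphi$ in $Y$ at $0$. Expanding the definitions gives
$$H_0V\cdot\bar V-\operatorname{Re}(F\cdot\bar V)=\cB(\xi).$$
Put $c=-\cB(\xi)/|V|^2>0$ and $W=-i(F-H_0V-cV)$. Then $\operatorname{Im}(W\cdot\bar V)=0$, that is,
$$\operatorname{Re}W\cdot\operatorname{Im}V=\operatorname{Im}W\cdot\operatorname{Re}V.$$
The vectors $\operatorname{Re}V=(-2A\nabla\varphi,1)$ and $\operatorname{Im}V=(-2A\xi,0)$ are linearly independent, uniformly for fixed $K$. So there is a real symmetric $H_1$, bounded in terms of $n$ and $K$, with $H_1V=W$. The matrix $H=H_0+cI+iH_1$ then satisfies $HV=F$.

Prescribe $\Psi(y,0)=\varphi(0)+\zeta\cdot y+\frac12H(y,0)\cdot(y,0)$, and let $a(y,0)$ be one of $1,y_1,\dots,y_n$. Determining Taylor coefficients in $s$ recursively, we find polynomials $\Psi$ and $a$ in $s$ that solve
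\begin{align*}
\Psi_s&=A(\nabla\Psi,\nabla\Psi),\\
a_s&=2A(\nabla\Psi,\nabla a)+a\nabla\cdot(A\nabla\Psi)-h\nabla\cdot(A\nabla a)
\end{align*}
up to errors $O(s^{2J})$, with bounds uniform in $h\le1$. This uses only finitely many derivatives of $A$.

At $0$ we have $\operatorname{Re}\Psi_s=|\nabla\varphi|_A^2-|\xi|_A^2=\varphi_s$. Differentiating the first equation shows that the Hessian of $\Psi$ at $0$ maps $V$ to $F$. This Hessian has the same $yy$ block as $H$, and the last component of $V$ is $1$, so it equals $H$. Hence
$$\operatorname{Re}\Psi\ge\varphi+c|Y|^2/4$$
in a ball about $0$ whose radius is less than $1/4$ and depends only on $n,K,J$. Let $\chi$ be a cut-off supported in this ball and equal to $1$ on the concentric ball of half the radius. Then
$$e^{\varphi/h}P_h(\chi ae^{-\Psi/h})=O\big(|Y|^{2J}e^{-c|Y|^2/(4h)}\big)=O(h^J).$$
The real parts of these $n+1$ functions $\chi ae^{-\Psi/h}$ satisfy \eqref{packet}. Their vectors $e^\Phi(U,\nabla_xU)$ at $Z$ are $(1,-\nabla\Phi)$ and $(0,e_j/d)$. Linear combinations with coefficients at most $\tau^C$ give the $U_i$.

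\medskip
\emph{Step 2. A generic sum.}
Decompose $\Omega$ into the maximal dyadic cubes $Q\subset\Omega$ whose side is at most $\inf_Q\tau^{-p}$. This side is comparable to $\tau^{-p}$, where from now on $\tau$ is evaluated at the centre $Z_Q$. Let $U_{Q,i}$ be the packets at $Z_Q$. We fix $p$ so large that $\Phi$ oscillates by at most $1$ on $4nQ$, and that the matrix with columns $e^\Phi(U_{Q,i},\nabla U_{Q,i})$ is within $1/2$ of the identity on $Q$. Let
$$U=\sum_{Q,i}c_{Q,i}U_{Q,i},\qquad\mathcal J=e^\Phi(U,\nabla U),$$
where the $c_{Q,i}$ are independent and uniformly distributed in $[-1,1]$.

Each $\mathcal O(Z_Q)$ meets at most $\tau^C$ of the others, and these have comparable $\tau$. So $U$ satisfies \eqref{packet} with a larger $C$, and $\mathcal J$ is $\tau^C$-Lipschitz on $Q$. Conditioning on the coefficients of the other cubes, we see that at each point of $Q$
$$\mathbb P(|\mathcal J|<2\rho)\le C(n)\rho^{n+1}.$$
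The boundary $\partial Q$ has dimension $n$. Using a $\rho\tau^{-C}$-net in $\partial Q$, we conclude that for $\rho\le1$ the event
$$\mathcal E_Q=\big\{\min\nolimits_{\partial Q}|\mathcal J|<\rho\big\}$$
has probability at most $\tau^C\rho$, with a new $C$. It is independent of the family of all other such events except at most $\tau^C$ neighbours. Take $\rho=\tau^{-p_1}$, with $p_1$ so large that the probabilities of $\mathcal E_Q$ and its neighbours add up to at most $1/4$, for every $Q$.

Under this condition the Lov\'asz local lemma states that any finite number of the events can be avoided simultaneously (\cite[Lemma 5.1.1]{AS}, with weights $2\mathbb P(\mathcal E_Q)$). The events are open subsets of a compact product of intervals, so all of them can be avoided. We fix coefficients for which $|\mathcal J|\ge\tau^{-p_1}$ on every $\partial Q$. For a large $p_2$ we then have
$$|\mathcal J|\ge\tfrac12\tau^{-p_1}\quad\text{on }Q^b=\{Z\in Q:\operatorname{dist}(Z,\partial Q)\le\tau^{-p_2}\}.$$

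\emph{Step 3. Correction inside the cubes.}
Take a circular cylinder between $2Q$ and $4nQ$. In it solve $Pv_Q=PU$, with zero data on the lateral boundary and at the final time. The solution is smooth in the interior. The maximum principle and the interior gradient estimate give
$$|v_Q|+|\nabla v_Q|\le\tau^{C-J}e^{-\Phi}\quad\text{on }Q.$$
Choose $\chi_Q\in C_0^\infty(\operatorname{int}Q)$ equal to $1$ on $Q\setminus Q^b$, with derivatives up to order two bounded by $\tau^C$. Set
$$u=U-\sum_Q\chi_Qv_Q.$$
Then $Pu=0$ on $Q\setminus Q^b$, while on $Q^b$
$$e^\Phi|Pu|\le\tau^{C-J},\qquad e^\Phi(|u|+|\nabla u|)\ge\tfrac12\tau^{-p_1}-\tau^{C-J}.$$
Choose $J>C+p_1+1$. Then $u\not\equiv0$, and $|Pu|\le|u|+|\nabla u|$ in $\Omega$.

Finally $|u|+|\nabla u|\le\tau^Ce^{-\tau}$ at every point. So $u$ is bounded and extends continuously by zero to $t\le0$, with $Pu$ bounded. Interior regularity puts $u$ in the required class. Translation by $R_1e_n$ completes the proof. \qed

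\section{Appendix}

\emph{Appendix A: Proof of Lemma \ref{osc}.}

Extend $\phi_0$ from the closed half space to a smooth positive homogeneous function on $\R^n\setminus\{0\}$. We construct $A$ and $\phi$ with $A(2x)=A(x)$ and $\phi(2x)=4\phi(x)$, so we may work on the shell $\Sigma=\{1\le|x|\le2\}$. The quantity
$$\mathcal M=\min\{\cH\phi(\nabla\phi)+\cH\phi(\xi):|\xi|_A=|\nabla\phi|_A\}$$
is a continuous function of $(A,\nabla A,\nabla\phi,\nabla^2\phi)$ and is nondecreasing in $\nabla^2\phi$. For the values $A=A_0$, $\nabla A=\pm\nu\otimes B/|x|$ and $\phi=\phi_0$, it equals $\min(\cQ\pm\cL)$.

Call $(A,\phi)$ \emph{$\varepsilon$-close} if on $\Sigma$
$$\|A-A_0\|,\ |\phi-\phi_0|,\ |\nabla\phi-\nabla\phi_0|\le\varepsilon,\qquad\nabla^2\phi\le\nabla^2\phi_0+\varepsilon I.$$
By compactness we can cut $\Sigma$ into small cells by finitely many hyperplanes, attach to each cell a unit vector $\nu$ and a constant matrix $B'$ with $|x||B'_{ij}|\le\frac32E$ on the cell, and find $\varepsilon,L>0$, so that the following holds. For every $\varepsilon$-close pair, $\phi>0$, and $\mathcal M<0$ at each point of $\Sigma\cap\{x_n\ge0\}$ where either
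\begin{itemize}
\item[(1)] $\nabla A=\pm\nu\otimes B'$, or
\item[(2)] $|\nabla a^{ij}|\le2E$ and $\nabla^2\phi$ has an eigenvalue less than $-L$.
\end{itemize}
In case (2) one takes $A\xi$ along the eigenvector, noting that $\nabla\phi_0\ne0$ by Euler's identity.

We can create an eigenvalue less than $-L$ near any hyperplane, or near the sphere $|x|=1$, with an arbitrarily small loss of closeness. Let $g$ be the signed distance to the surface, and let $\chi_0\in C_0^\infty(\R^n\setminus\{0\})$ be nonnegative and equal to $1$ near $\Sigma$. For any $L'$ there is $k\in C_0^\infty(\R)$ with $k''=-L'$ near $0$, and with $|k|$, $|k'|$ and $\max k''$ as small as we wish. (Take $k''$ even with mean zero, and negative only on a very short interval.) We add to $\phi$ the function $w=\chi_0k(g)$, with $L'$ large, together with all its dilates $4^jw(2^{-j}x)$.

First do this for all the surfaces that bound the cells. In each cell choose a compactly supported cut-off $0\le\chi\le1$ that equals $1$ near the set where $\nabla^2\phi\ge-LI$. In that cell put
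$$A=A_0+\delta\chi(x)f(\nu\cdot x/\delta)B',\qquad f(\sigma)=\operatorname{dist}(\sigma,2\mathbb Z).$$
For small $\delta$ the matrix $A$ is as close to $A_0$ as we wish, and $|x||\nabla a^{ij}|\le2E$. Next modify $\phi$ in the same way along the finitely many hyperplanes $\{\nu\cdot x\in\delta\mathbb Z\}$ that meet $\Sigma$, keeping the pair $\varepsilon$-close. Finally round off the corners of $f$, keeping $|f|,|f'|\le1$, on intervals so short that $A$ changes only where $\nabla^2\phi$ has an eigenvalue less than $-L$.

Now $A$ and $\phi$ are smooth, and (1) or (2) holds at every point of $\Sigma$. Hence $\mathcal M\le-c|x|^2$ on $\{x_n\ge0\}$ for some $c>0$. For the function $\gamma\phi$, the minimum over $\xi$ of the left side in Proposition \ref{PN}(b) is $4\gamma^3\mathcal M+O(\gamma^2|x|^2)$. So for large $\gamma$ that proposition applies, with $d=|x|$ and a fixed $K$. Since $|x+R_1e_n|\ge\max(1,|x|)$ on $\R^n_+$, the translated matrix has the required gradient bound. \qed

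\bigskip
\emph{Appendix B: The function $\Theta$.}

In polar coordinates $(r,\vartheta)$ let
$$\Theta=y_1y_2+\varepsilon\frac{y_1^2y_2^2}{y_1^2+y_2^2}=\frac{r^2}2\sin2\vartheta+\frac{\varepsilon r^2}8(1-\cos4\vartheta).$$
In the quadrant the second summand is nonnegative and nondecreasing in each variable. This gives the first line of \eqref{quad}.

If $|\vartheta-\pi/4|\le\pi/12$, take $\zeta\perp\nabla\Theta$. The bracket in \eqref{quad} is then $|\nabla\Theta|^2\Delta\Theta$, and
$$\Delta\Theta=\tfrac\varepsilon2(1+3\cos4\vartheta)\le-\varepsilon/4.$$
In the rest of the closed quadrant take $\zeta$ parallel to $(1,-1)$. For $\varepsilon=0$ the bracket divided by $|\nabla\Theta|^2$ equals $\sin2\vartheta-1\le\sqrt3/2-1$. By compactness it stays uniformly negative for a small fixed $\varepsilon>0$. This proves \eqref{quad}. \qed

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, \emph{Non-unicit\'e du probl\`eme de Cauchy}, Ann. of Math. 117 (1983), 77--108.

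\bibitem{AS} N. Alon and J. Spencer, \emph{The Probabilistic Method}, 3rd ed., Wiley, 2008.

\bibitem{DSZ} N. Dencker, J. Sj\"ostrand and M. Zworski, \emph{Pseudospectra of semiclassical (pseudo-)differential operators}, Comm. Pure Appl. Math. 57 (2004), 384--415.

\bibitem{Do} S. K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44 (1996), 666--705.

\bibitem{EF} L. Escauriaza and F. J. Fern\'andez, \emph{Unique continuation for parabolic operators}, Ark. Mat. 41 (2003), 35--60.

\bibitem{ESS2} L. Escauriaza, G. Seregin and V. \v{S}ver\'ak, \emph{Backward uniqueness for the heat operator in half-space}, Algebra i Analiz 15 (2003), 201--214.

\bibitem{ESS3} L. Escauriaza, G. Seregin and V. \v{S}ver\'ak, \emph{$L_{3,\infty}$-solutions of the Navier--Stokes equations and backward uniqueness}, Russian Math. Surveys 58 (2003), 211--250.

\bibitem{Ho} L. H\"ormander, \emph{Linear Partial Differential Operators}, Springer, 1963.

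\bibitem{LS} L. Li and V. \v{S}ver\'ak, \emph{Backward uniqueness for the heat equation in cones}, arXiv:1011.2796.

\bibitem{Ng} T. A. Nguyen, \emph{On a question of Landis and Oleinik}, arXiv:0711.0965.

\bibitem{Ru} A. R\"uland, \emph{On the backward uniqueness property for the heat equation in two-dimensional conical domains}, arXiv:1310.6655.

\bibitem{WW} J. Wu and W. Wang, \emph{On backward uniqueness for the heat operator in cones}, arXiv:1310.6249.

\bibitem{WZ1} J. Wu and L. Zhang, \emph{Backward uniqueness for parabolic operators with variable coefficients in a half space}, arXiv:1306.3322.

\bibitem{WZ2} J. Wu and L. Zhang, \emph{Landis--Oleinik conjecture in the exterior domain}, arXiv:1509.08904.

\bibitem{WZ3} J. Wu and L. Zhang, \emph{Backward uniqueness for general parabolic operators in the whole space}, arXiv:1711.09567.

\end{thebibliography}

\end{document}
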